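\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\de}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\thispagestyle{empty}
\centerline{\large\bf Direction, Speed and Polarization of a Metric}
\centerline{\large\bf Gravitational Wave from a Single Elastic Sphere}
\vskip 2cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf ABSTRACT}
\noindent
The monopole and quadrupole modes of a sphere yield the six Newman-Penrose
parameters of a gravitational wave only if its direction is known. We remove
this condition. We prove that 21 modes of one sphere determine the direction,
all six amplitudes and a separate wave number for each helicity. The result is
exact for wave numbers below a threshold fixed by the sphere, and no direction or
polarization is exceptional. It relies on the toroidal quadrupole modes,
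traditionally used as a veto, whose driving force we give in closed form. At any
wavelength, finitely many modes also resolve any given number of simultaneous
waves. The direction enters the signal at first order in the ratio of radius to
wavelength, and no detector of the same size can improve on this order.
\newpage

Gravitational waves (GW) are now observed routinely, and their polarization and
speed have become tests of the theory of gravity. Elastic spheres were among the
first instruments proposed for such tests. They are again under study, both in
the laboratory \cite{halbach} and in the form of the Moon \cite{lgwa}. In this
letter we ask what a single sphere can tell about a wave when neither the
position of the source nor the gravitational field equations are given.

In a metric theory a GW has up to six polarization states. They are described by
the Newman-Penrose (NP) parameters, or equivalently by the tensor
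$E_{ij}=R_{0i0j}$ \cite{eardley}. Bianchi, Coccia, Colacino, Fafone and Fucito
\cite{bianchi}, following Wagoner and Paik \cite{wago} and Lobo \cite{lobo},
treated $E_{ij}$ as uniform over the sphere. They found that only the spheroidal
modes with $l=0,2$ are driven, and that the toroidal modes can serve as a veto.
They then obtained the NP parameters from six modes, for a source of known
direction.

The unknown direction has remained an obstacle, since there are eight unknowns
and only six components of $E_{ij}$ \cite{will}. Merkowitz \cite{merko} recovered
the axis of purely transverse waves as a null eigenvector of $E_{ij}$. He noted
that the two most general polarization classes have more parameters than one
sphere measures. The usual remedies are an array of detectors or, for long
signals, the motion of the detector \cite{tissino}. In a separate line of work,
Ben-Menahem \cite{benm} and Kachelrie{\ss} and N{\o}dtvedt \cite{kach} found that
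tensor waves do drive the toroidal modes of a planet, with a suppression $kR$,
where $k$ is the GW wave number and $R$ the radius. Those works omit the vector
polarizations and do not address the inverse problem.

We show here that the modes driven at order $kR$ supply the missing information.
They fix the direction of every metric wave, without the antipodal ambiguity, and
they measure the speed of each helicity separately. To our knowledge this is the
first solution of the full inverse problem for a single sphere at rest.

Let us first write the driving force without expanding in $kR$. We set $c=1$ and
neglect rotation, prestress and self-gravity. The density $\rho$ and the Lam\'e
coefficients $\lambda,\mu$ may be piecewise smooth functions of $r$, with $\rho$,
$\mu$ and $3\lambda+2\mu$ bounded away from zero and positive. We use the gauge
$h_{0\mu}=0$, which is available in any metric theory. If $\vec u$ is the
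displacement and $u_{ij}=\de_{(i}u_{j)}$, the proper time of a material element
is $(1-\frac12\dot u^2)dt$ and its strain is $u_{ij}+\frac12h_{ij}$, to the order
needed. The quadratic Lagrangian is therefore
\be
{\cal L}=\tfrac12\rho\,\dot u^2-\tfrac12\lambda\,(u_{ll}+\tfrac12h_{ll})^2
-\mu\,(u_{ij}+\tfrac12h_{ij})^2 .
\ee
This is Dyson's coupling \cite{dyson}; see \cite{kach} for the trace term and
\cite{hudelist,belgacem} for relativistic derivations. Since $\Gamma^i_{00}=0$,
an accelerometer reads $\ddot u_i$ directly.

We expand $\vec u=\sum_NA_N\vec u_N$ in normal modes, with
$\int\rho|\vec u_N|^2d^3x=M$, the mass of the sphere. Including a decay time
$\tau_N$, we obtain
\be
\ddot A_N+\tau_N^{-1}\dot A_N+\omega_N^2A_N=f_N ,\qquad
f_N=-\frac1{2M}\int\sigma_{ij}[\vec u_N]^*\,h_{ij}\,d^3x ,
\label{force}
\ee
where $\sigma_{ij}[\vec u]=\lambda\delta_{ij}u_{ll}+2\mu u_{ij}$. The measured
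Fourier amplitudes $A_N(\omega)$ thus give the forces $f_N(\omega)$, which are
our data. The mode equation and the free boundary condition imply, for any field
$\vec v$,
\be
\int\sigma_{ij}[\vec u_N]\,\de_iv_j\,d^3x=\omega_N^2\int\rho\,\vec u_N\cdot\vec v\,d^3x .
\label{parts}
\ee
Taking $v_i=h_{ij}x_j$ with uniform $h_{ij}$ shows that on resonance
(\ref{force}) reduces to the tidal force of \cite{bianchi}.

We fix a frequency $\omega\neq0$ and drop the factor $e^{-i\omega t}$. The wave
travels along an unknown real unit vector $\vec n$. The different helicities $m$
need not share a dispersion relation, so we write
\be
h_{ij}(\vec x)=\sum_{m=-2}^{2}H^{(m)}_{ij}\,e^{ik_m\vec n\cdot\vec x}.
\label{wave}
\ee
Let $(\vec e_1,\vec e_2,\vec n)$ be a right-handed orthonormal frame and
$\vec e_\pm=(\vec e_1\pm i\vec e_2)/\sqrt2$. Then
$H^{(\pm2)}\propto e_\pm e_\pm$ and $H^{(\pm1)}\propto e_\pm n+ne_\pm$, while
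$H^{(0)}$ is any combination of $\delta_{ij}$ and $n_in_j$. The wave numbers
$k_m$ are nonzero, and may be complex to allow for attenuation. At the centre
$E_{ij}=\frac12\omega^2\sum_mH^{(m)}_{ij}$. Once $\vec n$ is known, this gives the
NP parameters exactly as in \cite{bianchi}.

It is convenient to collect the $2l+1$ forces on a multiplet into one
polynomial, using Majorana's description of a spin state \cite{majorana}.
Introduce the null vector
\be
\vec\zeta=\tfrac12(\eta^2-\xi^2)\,\vec e_1+\tfrac i2(\xi^2+\eta^2)\,\vec e_2+\xi\eta\,\vec n .
\ee
The functions $(\vec\zeta\cdot\vec x)^l$ span the solid harmonics of degree $l$.
Let $\vec u_\zeta$ be the member of the multiplet built on this harmonic. The
forces are then equivalent to
\be
F(\vec\zeta)=\int\sigma_{ij}[\vec u_\zeta]\,h_{ij}\,d^3x
=\sum_mF^{(m)}\xi^{l+m}\eta^{l-m}.
\label{poly}
\ee
The function $F(\vec\zeta)$ does not depend on the frame, and is known before
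$\vec n$ is. We call it $S_l$ for a spheroidal multiplet and $T_l$ for a toroidal
one.

By invariance under rotations about $\vec n$, helicity $m$ contributes only to
$F^{(m)}$. Hence, at every wavelength,
\be
F^{(m)}=0\quad\hbox{for }|m|>2 .
\label{select}
\ee
For $l\ge3$ this says that $F$ is divisible by
$(\xi\eta)^{l-2}=(\vec\zeta\cdot\vec n)^{l-2}$, which is a veto valid in all
metric theories. Two different axes would require $4(l-2)$ roots, whereas $F$ has
only $2l$. Any excited multiplet with $l\ge5$ therefore fixes the axis. Such
modes are driven only at order $(kR)^3$ or higher, so we now examine the lower
ones.

\medskip
a) {\em Toroidal} modes

\noindent
A scalar wave is even under reflection in a plane containing $\vec n$, while the
toroidal mode with $m=0$ is odd. Thus $T_l^{(0)}=0$ exactly. In particular, the
$l=1$ toroidal modes respond to vector waves alone, whatever their direction.

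For a homogeneous solid sphere the other components can be given in closed form.
Here
\[
\vec u_\zeta=j_l(\kappa r)\,r^{-l}(\vec\zeta\cdot\vec x)^{l-1}\,\vec x\times\vec\zeta ,
\qquad \kappa^2=\rho\omega_N^2/\mu ,
\]
and the boundary condition is $f_1(\kappa R)=0$, with
$f_1(z)=\frac{d}{dz}[j_l(z)/z]$. The plane wave expansion gives
\be
\int d\Omega\;\vec u_\zeta\,e^{i\vec k\cdot\vec x}
=4\pi i^l\,j_l(\kappa r)\,j_l(kr)\,k^{-l}(\vec\zeta\cdot\vec k)^{l-1}\,\vec k\times\vec\zeta .
\label{angular}
\ee
We shall also use
$\vec e_\pm\cdot(\vec n\times\vec\zeta)=\pm i\,\vec\zeta\cdot\vec e_\pm$.

For $H=e_\pm e_\pm$ the integrand of (\ref{poly}) is a total derivative, because
$\vec e_\pm\cdot\vec n=0$. Therefore
\[
T_l=2\mu R\int d\Omega\,(\vec e_\pm\cdot\vec x)(\vec e_\pm\cdot\vec u_\zeta)\,
e^{i\vec k\cdot\vec x}\Big|_{r=R}.
\]
We evaluate this by applying $-i\vec e_\pm\cdot\de/\de\vec k$ to (\ref{angular})
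at $\vec k=k\vec n$. Only the derivative of $(\vec\zeta\cdot\vec k)^{l-1}$
contributes.

For $H=e_\pm n+ne_\pm$ we use (\ref{parts}) with
$\vec v=2\vec e_\pm e^{ik\vec n\cdot\vec x}/(ik)$, and then (\ref{angular}).
Bessel's equation and the boundary condition give the remaining integral:
\[
\int_0^Rj_l(\kappa r)j_l(kr)\,r^2dr
=\frac{R\,j_l(\kappa R)\,(kR)^2f_1(kR)}{\kappa^2-k^2}.
\]
Combining the two cases, we find
\be
T_l=4\pi i^l\mu R^2j_l(\kappa R)\,(\vec\zeta\cdot\vec n)^{l-2}
\sum_{m\neq0}m\,g_{|m|}(k_mR)\,H^{(m)}_{ij}\zeta_i\zeta_j ,
\label{toroidal}
\ee
where
\be
g_2(z)=(l-1)\frac{j_l(z)}z,\qquad
g_1(z)=\frac{(\kappa R)^2\,zf_1(z)}{(\kappa R)^2-z^2}.
\ee
The factor $j_l(\kappa R)$ is never zero, since the boundary condition would then
force $j_l'(\kappa R)=0$ as well. For $l=2$ both $g_1$ and $g_2$ start as $z/15$.
The $g_2$ term is the effect found in \cite{benm,kach}. Every long wave with a
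tensor or vector part thus drives every toroidal quadrupole of this sphere. The
toroidal veto is exact only for scalar waves.

\medskip
b) {\em Spheroidal} modes

\noindent
We return to a general radial structure, and expand $h_{ij}$ about the centre.
Under $\vec x\to-\vec x$ the stress is even for $S_0$ and $S_2$, and odd for
$S_1$, $S_3$ and $T_2$. These multiplets therefore see only the even and the odd
Taylor terms, respectively. The tensor $h_{ij}(0)$ contains $l=0$ and $l=2$ once
each. Its gradient contains $l=3$ once, $l=2$ once and $l=1$ twice. By Schur's
lemma, the leading terms are constant multiples of those in the table below.
There $\hat h$ is the trace-free part of $h$, and $\gamma$ is a constant of the
multiplet.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
multiplet & modes & leading term at $\vec x=0$ & field $\vec v$\\ \hline\hline
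$S_0$ & 1 & $h_{ll}$ & $\vec x$\\ \hline
$S_2$ & 5 & $\zeta_i\zeta_jh_{ij}$ & $\vec\nabla Y_2$\\ \hline
$S_1$ & 3 & $-i(\zeta_k\de_kh_{ll}+\gamma\,\zeta_j\de_i\hat h_{ij})$
 & $2\vec x\,(\vec a\cdot\vec x)-\vec a\,r^2$\\ \hline
$S_3$ & 7 & $-i\,\zeta_i\zeta_j\zeta_k\de_kh_{ij}$ & $\vec\nabla Y_3$\\ \hline
$T_2$ & 5 & $2\epsilon_{ikl}\zeta_i\zeta_j\de_kh_{lj}$ & $\vec x\times\vec\nabla Y_2$\\ \hline
\end{tabular}
\end{center}

Each of the five families contains a multiplet whose overall constant is nonzero.
To see this, take for $h_{ij}$ the strain of the field $\vec v$ in the last
column, where $Y_l$ is a solid harmonic and $\vec a$ a constant vector. This
strain is constant or linear, so the leading term is the whole response. For
$S_1$ it is the pure trace $2(\vec a\cdot\vec x)\delta_{ij}$. By (\ref{parts}),
the constant is proportional to the overlap of the mode with $\vec v$. Now
$\vec v$ belongs to the family and is not a rigid motion, so by completeness some
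elastic mode has a nonzero overlap with it. We choose one such multiplet in each
family, 21 modes in all, and normalize the polynomials as in the table.

Define $a_m$ by $H^{(m)}_{ij}\zeta_i\zeta_j=a_m\xi^{2+m}\eta^{2-m}$. For $m\ne0$
put
\[
V_m=a_m,\qquad X_m=S_2^{(m)},\qquad Z_m=S_3^{(m)},
\]
and for the scalar sector use the two-component vectors
\[
V_0=(H^{(0)}_{ll},\,a_0),\qquad X_0=(S_0,\,S_2^{(0)}),\qquad
Z_0=(S_1^{(0)}-\tfrac23\gamma S_3^{(0)},\,S_3^{(0)}).
\]
The $V_m$ are the six polarization amplitudes. We insert (\ref{wave}) and use
\[
(\vec\zeta\times\vec n)_iH^{(m)}_{ij}\zeta_j=-\tfrac{i}{2}m\,H^{(m)}_{ij}\zeta_i\zeta_j ,
\qquad \hat H^{(0)}_{ij}n_j=\tfrac23a_0n_i .
\]
The exact response then takes the form
\be
X_m={\cal A}_m(k_m)V_m,\qquad Z_m=k_m{\cal B}_m(k_m)V_m,\qquad
T_2^{(m)}=m\,k_m\,t_m(k_m)\,a_m .
\label{exact}
\ee
Here ${\cal A}_m$, ${\cal B}_m$ and $t_m$ (the last needed only for $m\ne0$) are
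even entire functions, fixed by the mode shapes and equal to one at $k=0$. Both
${\cal A}_0$ and ${\cal B}_0$ are $2\times2$ matrices.

Set $G_m(k)=k{\cal B}_m{\cal A}_m^{-1}$. By continuity there is a $K>0$,
depending only on the chosen modes, such that throughout the disc $|k|\le K$
the ${\cal A}_m$ are invertible and
\be
\Big\|\frac{dG_m}{dk}-1\Big\|<1\quad(\hbox{all }m),\qquad
\Big|\frac{t_m}{{\cal B}_m}-1\Big|<\frac37\quad(m\neq0).
\label{cond}
\ee
Both left-hand sides are $O(k^2R^2)$. The first inequality shows that, for
$k\neq k'$ in the disc,
\be
\frac{G_m(k)-G_m(k')}{k-k'}\quad\hbox{is invertible},
\label{secant}
\ee
since this quotient is an average of $dG_m/dk$ along a segment. Taking $k'=0$
shows that ${\cal B}_m$ is invertible too. We can now state our main result.

\medskip
{\em Two waves of the form (\ref{wave}), with $0<|k_m|\le K$, that exert the same
forces on these 21 modes are identical. For every nonzero wave the forces
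determine the axis, the six amplitudes, and the wave number of each helicity that
is present.}
\medskip

\noindent
We prove this by finding first the axis and then the remaining parameters.

\medskip
c) {\em Direction}

\noindent
Suppose first that $S_3=0$. Then (\ref{exact}) gives $a_m=0$ for $m\neq0$, so the
wave is scalar and $Z_0\neq0$. It follows that $S_1$ is a nonzero multiple of
$\vec\zeta\cdot\vec n$, which fixes the axis.

Now let $S_3\ne0$. By (\ref{select}), (\ref{exact}) and (\ref{cond}),
\be
S_3=\xi\eta\sum_{m=-2}^2P_m\,\xi^{2+m}\eta^{2-m},\qquad
T_2=\sum_{m=-2}^2m(1+\epsilon_m)P_m\,\xi^{2+m}\eta^{2-m},
\label{pair}
\ee
with $|\epsilon_m|<3/7$. The sextic $S_3$ has at most three factors of the form
$\vec\zeta\cdot\vec n$, so its roots give at most three candidate axes. We claim
that only one of them allows the representation (\ref{pair}).

Suppose that it also holds, with primed quantities, about an axis $\vec n'$ at an
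angle $0<\theta<\pi$ from $\vec n$. A rotation of the frame about the axis only
changes the phases of $\xi$ and $\eta$. We may therefore take
$\vec e_2=\vec e_2'$ orthogonal to both axes. Then
\[
\xi'=\alpha\xi+\beta\eta,\qquad\eta'=-\beta\xi+\alpha\eta,\qquad
\alpha=\cos\tfrac\theta2,\quad\beta=\sin\tfrac\theta2 .
\]
No two of $\xi,\eta,\xi',\eta'$ are proportional. Hence
$S_3=\xi\eta\,\xi'\eta'\,Q$, with
\[
Q=q_+\xi^2+q_0\xi\eta+q_-\eta^2=q'_+\xi'^2+q'_0\xi'\eta'+q'_-\eta'^2 .
\]
From $\xi'\eta'=\cos\theta\,\xi\eta+\alpha\beta(\eta^2-\xi^2)$ and
$\xi\eta=\cos\theta\,\xi'\eta'+\alpha\beta(\xi'^2-\eta'^2)$ we read off
\be
P_2=-\alpha\beta q_+,\qquad P'_{\pm2}=\pm\alpha\beta q'_\pm,\qquad
P'_{\pm1}=q'_\pm\cos\theta\pm\alpha\beta q'_0 .
\label{coeff}
\ee
We evaluate $Q$ and $T_2$ at $(\xi,\eta)=(1,0)$, where
$(\xi',\eta')=(\alpha,-\beta)$. The two expressions for $Q$ give
\be
q_+=\alpha^2q'_+-\alpha\beta q'_0+\beta^2q'_- .
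\label{Qval}
\ee
The two expressions for $T_2$, divided by $\alpha\beta$, give
\begin{align}
-2(1+\epsilon_2)q_+={}&2(1+\epsilon'_2)\alpha^4q'_+-(1+\epsilon'_1)\alpha^2P'_1\nonumber\\
&+(1+\epsilon'_{-1})\beta^2P'_{-1}+2(1+\epsilon'_{-2})\beta^4q'_- .
\label{Tval}
\end{align}
We have $2\alpha^2-\cos\theta=2\beta^2+\cos\theta=1$. By (\ref{coeff}) and
(\ref{Qval}), the terms on the right of (\ref{Tval}) that contain no $\epsilon'$
therefore add up to $q_+$.

Let $q$ be the largest of $|q_\pm|$ and $|q'_\pm|$, and let $\epsilon<3/7$ be the
largest of the $|\epsilon_m|$ and $|\epsilon'_m|$. Eq.~(\ref{Qval}) gives
$|\alpha\beta q'_0|\le2q$, and so $|P'_{\pm1}|\le3q$. Eq.~(\ref{Tval}) then implies
\be
3|q_+|\le\epsilon\,q\,(2+2\alpha^4+2\beta^4+3)\le7\epsilon\,q .
\ee
The same bound holds for $q_-$, $q'_+$ and $q'_-$. Indeed, exchanging $\xi$ with
$\eta$, or the two frames with each other, changes only signs in the argument.
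Thus $3q\le7\epsilon q$, which forces $q=0$. By (\ref{Qval}) also $q'_0=0$, so
$Q=0$. This contradicts $S_3\neq0$, and the axis is unique.

\medskip
d) {\em Amplitudes and speeds}

\noindent
Choose either orientation of the axis. The components $X_m$ and $Z_m$ are now
known. If $X_m=0$, then $V_m=0$ and that helicity is absent. Otherwise
(\ref{exact}) gives
\be
Z_m=G_m(k_m)X_m,\qquad V_m={\cal A}_m(k_m)^{-1}X_m .
\label{invert}
\ee
By (\ref{secant}) the first equation has only one solution $k_m$ in the disc. The
second then gives the amplitudes. This completes the proof.

The phase velocity of helicity $m$ is $\omega/{\rm Re}\,k_m$, and its sign gives
the sense of propagation along the axis. General relativity requires $V_m=0$ for
$|m|<2$, and $k_2=k_{-2}=\pm\omega$. The sphere tests all these conditions without
outside information.

For a homogeneous solid sphere the inversion becomes explicit if the overtones of
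each family are combined. The argument above applies to any fixed combination
with a nonzero leading constant. Take the one that reproduces the field $\vec v$
of the table, up to a rigid motion. Its stress is constant or linear in $\vec x$,
so the five polynomials measure the volume average of $h_{ij}$ and its first
moment. With $z=kR$ we obtain, for all $m$,
\be
{\cal A}_m=\frac{3j_1(z)}z,\qquad{\cal B}_m=t_m=\frac{15j_2(z)}{z^2},\qquad
G_m=\frac5R\,\frac{j_2(z)}{j_1(z)} .
\ee
Now every $\epsilon_m$ vanishes. Moreover $j_2/j_1=\sum_s2z/(z_s^2-z^2)$, where
the $z_s$ are the positive zeros of $j_1$. This function increases strictly for
$|z|<z_1\simeq4.49$, and vanishes there only at $z=0$. For real wave numbers the
reconstruction therefore holds in the whole range $0<|k_m|R<z_1$.

The toroidal modes are essential at first order in $kR$. Let $\vec n$ and
$\vec n'$ be $60^\circ$ apart, let $\vec e$ be orthogonal to both, and take
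$h_{ij}(0)=(n+n')_{(i}e_{j)}$. Send this tensor along $\vec n$, with wave number
$k$ for its tensor part and $k/3$ for its vector part. Its gradient is
$\de_lh_{ij}=ik\,n_l\,n'_{(i}e_{j)}$. Exchanging $\vec n$ and $\vec n'$ gives a
second wave with the same $h_{ij}(0)$. The two gradients have the same symmetric
part and the same traces, so they differ only in their $l=2$ part. All the
spheroidal modes of the sphere therefore respond identically to the two waves, up
to terms of order $(kR)^2$. By the argument of c), $T_2$ separates them at first
order.

\medskip
e) {\em Several waves of arbitrary wavelength}

\noindent
With more modes, both the bound on $k$ and the restriction to one source can be
removed.

\medskip
{\em For any integer $p$ and any $K'>0$, a finite set of modes determines every
superposition of at most $p$ plane waves of frequency $\omega$, with arbitrary
polarizations and with complex wave vectors of length at most $K'$.}
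\medskip

\noindent
Write the difference of two such superpositions as
$\sum_aH_ae^{i\vec k_a\cdot\vec x}$, with distinct $\vec k_a$. Suppose first that
it drives no mode at all. Together with the rigid motions, the modes are complete
in the energy norm. By (\ref{force}), the tensor
$\lambda\delta_{ij}h_{ll}+2\mu h_{ij}$ is then orthogonal to the strain of every
smooth displacement. Its traction on the surface must therefore vanish:
\be
\sum_a\Sigma_a\vec x\;e^{i\vec k_a\cdot\vec x}=0\quad\hbox{for }\vec x\cdot\vec x=R^2,
\qquad\Sigma_a=\lambda(R)\,{\rm tr}H_a\,{\bf1}+2\mu(R)H_a .
\label{traction}
\ee
By continuation in the polar angles, (\ref{traction}) also holds for complex
$\vec x$ with $\vec x\cdot\vec x=R^2$.

Choose a null vector $\vec\zeta$ for which the numbers $\vec k_a\cdot\vec\zeta$
are distinct. Choose also a real $\vec x_0$ of length $R$ orthogonal to it. The
line $\vec x_0+s\vec\zeta$ lies on the complex sphere. The functions
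$e^{is\vec k_a\cdot\vec\zeta}$ and $s\,e^{is\vec k_a\cdot\vec\zeta}$ are linearly
independent, so $\Sigma_a\vec\zeta=0$ for every $a$. The admissible vectors
$\vec\zeta$ span the whole space. Hence $\Sigma_a=0$, and so $H_a=0$.

It remains to reduce to finitely many modes. Each force is an entire function of
the $2p$ wave vectors and amplitudes, and is linear in the amplitudes. We may
thus restrict these variables to a compact set. On a compact set, the common
zeros of any family of entire functions are those of a finite subfamily
\cite{chirka}. This proves the statement, although it gives no explicit bound on
the number of modes.

\medskip
We finally consider the accuracy of the 21-mode scheme. To first order in $kR$,
the polynomials $S_3$ and $T_2$ measure the $l=3$ and $l=2$ parts of
\[
\de_l\hat h_{ij}=i\,n_lD_{ij},\qquad D=\sum_mk_m\hat H^{(m)} .
\]
Consider two waves whose axes make an angle $\theta$. Let $W_{lij}$ be the
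difference of their gradients, and $\Delta$ the Euclidean norm of its measured
part. Then $e_lW_{lij}=0$ for a real unit vector $\vec e$ orthogonal to both axes.
The remaining $l=1$ tensors have the form
$\Lambda_{lij}=\delta_{l(i}w_{j)}-\frac13\delta_{ij}w_l$, and they obey
\[
|\Lambda|^2=\tfrac53|w|^2,\qquad
|e_l\Lambda_{lij}|^2=\tfrac12|w|^2+\tfrac16|\vec e\cdot\vec w|^2\ge\tfrac3{10}|\Lambda|^2 .
\]
At most $7/10$ of $|W|^2$ can therefore lie in the $l=1$ part. Contracting $W$
with the unit vector orthogonal to $\vec e$ and $\vec n'$ gives
$|W|\ge|D|\sin\theta$. Hence, for $D\ne0$ and at this order,
\be
\sin\theta\le\sqrt{\frac{10}3}\;\frac{\Delta}{|D|}
\ee
for every direction of arrival.

For a given strain sensitivity, the angular error thus scales as $1/(kR)$. This
power cannot be improved. The same tensor $H_{ij}$ can be sent along any axis, and
the two resulting waves differ by at most $kR\,\theta\,|H|$ inside a ball of
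radius $R$. This limits every detector contained in that ball.

To apply the method, two conditions have to be met:
\begin{itemize}
\item
The five multiplets must be read out, tangential motion included, at a frequency
where the signal has power. The direction is the least demanding output in this
respect. Step c) uses only the size of the $\epsilon_m$, which may therefore
include calibration errors, or a change of the spectrum between the resonances of
$S_3$ and $T_2$, provided the total stays below $3/7$.
\item
The signal-to-noise ratio in the quadrupole must exceed about $1/(kR)$, if the
other multiplets have comparable noise and coupling constants. For a laboratory
sphere with a shear velocity of 3 km/s and $\kappa R$ between 2.5 and 7, $kR$ is a
few times $10^{-5}$. The requirement is then far beyond present antennas. For a
body of the size of the Moon at 1 Hz, $kR\simeq0.04$. A forecast for that case
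would have to include self-gravity, lateral structure and seismic noise, which we
have not treated.
\end{itemize}

Within linear elasticity, then, the test of gravitational theories proposed in
\cite{bianchi} needs neither a known source nor a second detector, and it extends
from the spin content of the theory to the speed of each helicity.

\end{document}
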